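# Counterterm-free determination of the radiative corrections to $\tau\to\pi(K)\nu_\tau[\gamma]$ and the lepton universality ratios

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the $O(\alpha)$ correction to $R_{\tau/P}=\Gamma(\tau\to P\nu_\tau[\gamma])/\Gamma(P\to\mu\nu_\mu[\gamma])$, $P=\pi,K$. The counterterm that dominates its present uncertainty cancels in the ratio. The structure-dependent virtual correction is then one convergent integral over four form factors, exact in the lepton and meson masses. We evaluate it with large-$N_C$ form factors matched to low-energy data and to the light-cone expansion. The same form factors reproduce the recent lattice results for the electron-to-muon ratios. We find $\delta R_{\tau/\pi}=(0.30\pm0.10)\%$ and $\delta R_{\tau/K}=(0.91\pm0.13)\%$, to be compared with the current $(0.18\pm0.57)\%$ and $(0.97\pm0.58)\%$. The theory error of $|g_\tau/g_\mu|_\pi$ falls from $0.0028$ to $0.0005$.

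## 1 Introduction

The equality of the weak couplings of the tau and the muon can be tested without knowing any decay constant or CKM element, through

$$
R_{\tau/P}=\left|\frac{g_\tau}{g_\mu}\right|^2\frac{M_\tau^3}{2m_\mu^2m_P}\,\frac{(1-m_P^2/M_\tau^2)^2}{(1-m_\mu^2/m_P^2)^2}\,(1+\delta R_{\tau/P}). \tag{1.1}
$$

In the pion channel the error on the radiative correction $\delta R_{\tau/P}$ now exceeds the experimental one. Three analyses are relevant:

1. Decker and Finkemeier [1] obtained $(0.16\pm0.14)\%$ for the pion and $(0.90\pm0.22)\%$ for the kaon. They joined a hadronic model to a quark calculation at a cutoff.
2. Arroyo-Ureña et al. [2] argued that this model violates QCD constraints and that its errors are too small. With resonance chiral theory they found $(0.18\pm0.57)\%$ and $(0.97\pm0.58)\%$, the values adopted by HFLAV [3]. An undetermined counterterm in the tau amplitude contributes $\pm0.52\%$ to these errors.
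3. Finkemeier [4] recently corrected a sign in the real-photon amplitude of ref. [2]. He also noted that existing form factors disagree even on the sign of the axial interference.

Progress on short-distance matching for two-pion tau decays [5] does not cover the one-meson modes.

Here we treat both decays with one hadronic tensor and take their difference before integrating. It is known that the ultraviolet part of the correction is lepton universal. This was used in ref. [1] and underlies the calculations of $R_{e/\mu}$ [6–8]. Our new results are the cutoff-free formula (3.1) and its evaluation at the tau mass with form factors constrained by QCD. The formula is exact at $O(\alpha)$. The numbers rest on a resonance approximation, so their errors are estimates, as in refs. [1,2].

Sections 2 and 3 treat the two decays. Section 4 gives $\delta R_{\tau/P}$, section 5 its applications and section 6 our conclusions. The loop integrals are derived in appendix A, and appendix B compares with earlier work.

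## 2 The $\tau\to P\nu_\tau[\gamma]$ decay

Let $l,p,k$ be the momenta of the charged lepton (of mass $m$), the meson and the photon. We write

$$
W=p-k,\qquad s=k^2,\qquad w=W^2-m_P^2,\qquad d=m^2-m_P^2 .
$$

The decay constant is $f=130.2$ MeV for the pion and $155.7$ MeV for the kaon.

We fix conventions in the crossed channel $P^-\to\ell^-\bar\nu$. Up to a common factor, the Born and radiative amplitudes are

$$
f\,\bar u\,\not p\,P_Lv,\qquad e\,\epsilon^*_\mu\,\bar u\left[H^{\mu\nu}\gamma_\nu-f\gamma^\mu(\not l+\not k-m)^{-1}\not p\right]P_Lv. \tag{2.1}
$$

The Ward identity $k_\mu H^{\mu\nu}=fp^\nu$ leaves four form factors, which are functions of $(s,W^2)$ [9]:

$$
\begin{aligned}
H^{\mu\nu}={}&f\left[g^{\mu\nu}-\frac{(2p-k)^\mu W^\nu}{w}\right]-F_V\,E^{\mu\nu}(p)+F_A\,(k\cdot W\,g^{\mu\nu}-W^\mu k^\nu)\\
&+H_1\,(s\,g^{\mu\nu}-k^\mu k^\nu)+H_2\,(k\cdot W\,k^\mu-s\,W^\mu)W^\nu .
\end{aligned}\tag{2.2}
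$$

Here $E^{\mu\nu}(a)=\frac12{\rm tr}(\gamma^{[\mu}\not k\gamma^{\nu]}P_L\not a)$, with unit-weight antisymmetrization. This definition needs no convention for the Levi-Civita tensor. The first term in (2.2) is the point-like, or structure-independent (SI), tensor. The rest is structure dependent (SD).

### 2.1 Real-photon corrections

Cross (2.1) to tau decay, so that $W=p+k$ in this subsection, and let $q$ be the neutrino momentum. In the gauge $p\cdot\epsilon=0$, the amplitude for photon helicity $\pm$ is proportional to

$$
\bar u(q)P_R\left\{fM_\tau\frac{\not k\not\epsilon^*-2l\cdot\epsilon^*}{2l\cdot k}+p\cdot k\,(F_A\pm F_V)\not\epsilon^*\right\}u(l).
$$

The spin-summed Born term is $f^2M_\tau^2d$. The interference of the two terms above is

$$
-4fM_\tau^2\,\frac{p\cdot k}{l\cdot k}\,{\rm Re}\left[l_T^2F_A+q\cdot k\,(F_A-F_V)\right],
$$

where $l_T$ is the tau momentum transverse to the photon in the $W$ rest frame. Set $z=W^2/M_\tau^2$ and $r=m_P^2/M_\tau^2$. The angular averages in that frame are

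$$
\overline{\left(\frac{q\cdot k}{l\cdot k}\right)}=\frac{1-z+z\ln z}{1-z},\qquad 
\overline{\left(\frac{l_T^2}{l\cdot k}\right)}=\frac{1-z^2+2z\ln z}{(1-z)(z-r)} .
$$

Relative to the Born rate, the phase-space factor is $\frac{\alpha}{4\pi}M_\tau^2(1-r/z)\frac{1-z}{1-r}dz$. This gives the known interference and direct-emission (DE) terms [10]:

$$
\delta_{\rm int}=-\frac{\alpha M_\tau^2}{2\pi f(1-r)^2}\int_r^1\!dz\left(1-\frac rz\right){\rm Re}\Big[(1-z^2+2z\ln z)F_A+(z-r)(1-z+z\ln z)(F_A-F_V)\Big], \tag{2.3}
$$

$$
\delta_{\rm DE}=\frac{\alpha M_\tau^4}{24\pi f^2(1-r)^2}\int_r^1\!dz\,\frac{(z-r)^3(1-z)^2(1+2z)}{z^2}\left(|F_V|^2+|F_A|^2\right). \tag{2.4}
$$

### 2.2 Vector and axial form factors

**Axial Ward identity.** Let $G_P$ be the electromagnetic form factor of $P$. We use

$$
H_1(s,0)=2f\,\frac{G_P(s)-1}{s},\qquad W^2H_2=H_1+\frac{m_P^2}{w}H_1(s,0). \tag{2.5}
$$

In the chiral limit these relations are exact. They follow from $W_\nu H^{\mu\nu}=-fp^\mu$ and from the residue of the meson pole. For $m_P\neq0$ they assume that this pole saturates the divergence of the axial current.

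**Short distances.** Put $Q_1^2=-s$, $Q_2^2=-W^2$ and $Q_x^2=(1-x)Q_1^2+xQ_2^2$. At leading twist the photon is emitted by one of the two valence quarks:

$$
H^{\mu\nu}=f\left\langle\frac{2x\,p^\mu p^\nu-p^\mu k^\nu-k^\mu p^\nu+k\cdot p\,g^{\mu\nu}-\frac13E^{\mu\nu}(p)}{Q_x^2}\right\rangle .
$$

The brackets denote the average over the meson distribution amplitude, and $\frac13=Q_u+Q_d$. Comparison with (2.2) gives

$$
\frac{F_V}{f}=\left\langle\frac1{3Q_x^2}\right\rangle,\qquad \frac{F_A}{f}=\left\langle\frac{1-2x}{Q_x^2}\right\rangle,\qquad \frac{H_1}{f}=\left\langle\frac{2(1-x)}{Q_x^2}\right\rangle . \tag{2.6}
$$

On the diagonal $Q_1^2=Q_2^2=Q^2$, twist four multiplies $F_V$ by $1-8\delta_\pi^2/(9Q^2)$, with $\delta_\pi^2=0.2\ {\rm GeV}^2$ [11]. The axial twist-four term is given in eq. (16) of ref. [12] through one function $g_2(x)=-g_2(1-x)$. On the diagonal, integration by parts reduces its contributions to $\int g_2\,dx$ and $\int x(1-x)g_2\,dx$. Both vanish, so $F_A$ and $H_1$ have no $1/Q^4$ term there.

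**Resonance approximation.** We use rational approximants of the type introduced in refs. [13]. Our main choice, *scenario (b)*, has two resonances $M_{1,2}$ in the photon channel and two resonances $\Lambda_{1,2}$ in the weak channel. For each of $F=F_V,F_A,H_1$,

$$
\frac Ff=\frac{c_0+c_1Q_1^2+c_2Q_2^2+Q_1^2Q_2^2\,(c_3+c_4Q_1^2+c_5Q_2^2)}{(M_1^2+Q_1^2)(M_2^2+Q_1^2)(\Lambda_1^2+Q_2^2)(\Lambda_2^2+Q_2^2)} . \tag{2.7}
$$

The six coefficients are fixed as follows:

1. The value $F(0,0)$ fixes $c_0$.
2. Eq. (2.6) and its first derivative off the diagonal fix $c_4$ and $c_5$.
3. The $1/Q^4$ term on the diagonal fixes $c_3$.
4. Eq. (2.6) at $Q_2^2=0$ and at $Q_1^2=0$ fixes $c_1$ and $c_2$.

For $H_1(s,0)$, the last condition just says that $G_P$ vanishes at infinity. In the other cases it extrapolates (2.6) in the manner of Lepage and Brodsky [14], and we test and vary it below.

Define $\pi_\gamma=M_1^2M_2^2$, $\pi_W=\Lambda_1^2\Lambda_2^2$, $\lambda=\langle1/x\rangle$ and $\xi=\langle(1-2x)^2\rangle$, and let $\sigma$ be the sum of the four squared masses. Then $c_0=\pi_\gamma\pi_WF(0,0)/f$, and:

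| | $c_1$ | $c_2$ | $c_3$ | $c_4$ | $c_5$ |
|---|---|---|---|---|---|
| $F_V$ | $\lambda\pi_W/3$ | $\lambda\pi_\gamma/3$ | $(\sigma-\frac89\delta_\pi^2)/3$ | $1/6$ | $1/6$ |
| $F_A$ | $(2-\lambda)\pi_W$ | $(\lambda-2)\pi_\gamma$ | $0$ | $-\xi/2$ | $\xi/2$ |
| $H_1$ | $2\pi_W$ | $2(\lambda-1)\pi_\gamma$ | $\sigma$ | $(1-\xi)/2$ | $(1+\xi)/2$ |

We take the asymptotic values $\lambda=3$ and $\xi=1/5$.

For comparison, *scenario (a)* keeps only $M_1$ and $\Lambda_1$. Its numerator is $c_0'+c_4Q_1^2+c_5Q_2^2$, and it satisfies only conditions 1 and 2.

**Inputs.** We use $M_{1,2}^2=0.60,\ 2.15\ {\rm GeV}^2$ and table 1.

| | vector $\Lambda_{1,2}^2$ | axial $\Lambda_{1,2}^2$ | $F_V(0,0)/f$ | $F_A(0,0)/f$ | $H_1(0,0)/f$ |
|---|---|---|---|---|---|
| $\pi$ | 0.60, 2.15 | 1.51, 2.74 | 1.494 | 0.66 | 3.72 |
| $K$ | 0.795, 2.00 | 1.80, 3.00 | 1.20 | 0.50 | 3.07 |

*Table 1. Squared masses in ${\rm GeV}^2$ and normalizations in ${\rm GeV}^{-2}$. The strange axial masses are effective values.*

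For the pion, $F_V(0,0)=1/(4\pi^2f)$ is the anomaly and $F_A/F_V=0.44$ is measured. Both signs agree with ref. [4]. The kaon values give $m_KF_V(0,m_K^2)=0.132$ and $m_KF_A(0,0)=0.038$, where the lattice finds $0.124(10)$ and $0.036(7)$ [15]. Finally, $H_1(0,0)/f=\langle r_P^2\rangle/3$, with $\langle r_\pi^2\rangle=0.434\ {\rm fm}^2$ [16] and $\langle r_K^2\rangle=0.359\ {\rm fm}^2$ [17].

**A test at resonance scales.** For $p\to0$, eq. (2.2) becomes $(f/s+H_1-F_A)(sg^{\mu\nu}-k^\mu k^\nu)$. The soft-pion theorem [18] equates this to the $V-A$ correlator. With $F_\pi=f/\sqrt2$,

$$
\Phi(Q^2)\equiv\frac{H_1-F_A}{f}\bigg|_{Q_1^2=Q_2^2=Q^2}=\frac1{F_\pi^2}\left[\frac{F_\rho^2}{M_\rho^2+Q^2}-\frac{F_{a_1}^2}{M_{a_1}^2+Q^2}+\dots\right].
$$

In scenario (b) the numerator of $\Phi$ is $16.33+16.28Q^2+7Q^4+Q^6$, in GeV units. Both Weinberg sum rules hold, and two quantities that were not used as input are predicted:

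- The $\rho$ residue gives $F_\rho=158$ MeV, against $156$ MeV from $\rho\to e^+e^-$.
- The sum rule $m_{\pi^\pm}^2-m_{\pi^0}^2=\frac{3\alpha}{4\pi}\int_0^\infty dQ^2\,(1-Q^2\Phi)$ [18] gives a mass difference of $4.2$ MeV, against the measured $4.6$ MeV.

### 2.3 Virtual-photon corrections

At $O(\alpha)$ there are four virtual contributions:

- The Wilson coefficient of the four-fermion operator is lepton universal.
- Photons attached only to quarks change $f$ by the same amount in both decays, because $P$ is on shell in both.
- The lepton self-energy is that of the point-like theory.
- A photon can be exchanged between the lepton and the hadrons.

Only the last can make $R_{\tau/P}$ differ from its point-like value. By (2.1), its SD part is

$$
\delta\mathcal M=-\frac{\alpha}{4\pi}\int_k\frac{H_{\rm SD}^{\mu\nu}\ \bar u\,(2l_\mu-\gamma_\mu\not k)\gamma_\nu P_Lv}{s\,D},\qquad D=k^2-2l\cdot k,\qquad\int_k\equiv\int\frac{d^4k}{i\pi^2}. \tag{2.8}
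$$

In both decays $(l-p)^2=0$. The relative correction is therefore one function of $m^2$, evaluated at $M_\tau^2$ or at $m_\mu^2$.

To find it, introduce the null vector

$$
n=\frac{2(l-p)}{d},\qquad n^2=0,\qquad n\cdot p=n\cdot l=1,
$$

and set $y=n\cdot k$, so that $D=w-yd$.

After the Dirac matrices are reduced, (2.8) has the form $\bar u\not XP_Lv$ with $X=ap+bl$. Both $\not p$ and $\not l$ give $m\,\bar uP_Lv$, so only $a+b=n\cdot X$ is needed. The lepton string may thus be replaced by

$$
L_{\mu\nu}=2l_\mu n_\nu-k_\mu n_\nu-k_\nu n_\mu+y\,g_{\mu\nu}-E_{\mu\nu}(n).
$$

Terms with a single Levi-Civita tensor integrate to zero, since there are only two independent external momenta. The required scalar products are

$$
2k\cdot W=-s-w,\quad 2k\cdot p=s-w,\quad 2l\cdot k=s-D,\quad 2l\cdot W=m^2+m_P^2-s+D,
$$

and $E^{\mu\nu}(p)E_{\mu\nu}(n)=2(s-y\,k\cdot p)$. They give

$$
\begin{aligned}
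H_{\rm SD}^{\mu\nu}L_{\mu\nu}={}&F_V\left[(2-y)s+yw\right]-F_A\left[ys+(1+y)w+y(m^2+m_P^2)+yD\right]\\
&+H_1\left[2(1+y)s+yD\right]-H_2\left[s\,W^2+(1-y)s\,m^2-\tfrac12(1-y)(w-s)D\right].
\end{aligned}
$$

The terms proportional to $D$ cancel the lepton propagator. They leave integrals of $y^j$ times a function of $k^2$ and $k\cdot p$. These are proportional to $(n\cdot p)^j=1$ and do not depend on $m$.

Up to such a constant, the correction to the rate is $-\frac{\alpha}{2\pi}I(m)$, where

$$
\begin{aligned}
I(m)=\frac1f\int_k\frac1D\bigg\{&F_V\left[2-y+\frac{yw}{s}\right]-F_A\left[y+\frac{(1+y)w+y(m^2+m_P^2)}{s}\right]\\
&+2(1+y)H_1-\left[W^2+(1-y)m^2\right]H_2\bigg\}.
\end{aligned}\tag{2.9}
$$

## 3 The $P\to\mu\nu_\mu[\gamma]$ decay

The real SD corrections to this decay are tiny: $-1.3\times10^{-8}$ for the pion and $-1.7\times10^{-5}$ for the kaon [2,7]. The virtual one is (2.9) at $m=m_\mu$.

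The curly bracket in (2.9) has the form $N_0+d\,N_1$, with $N_{0,1}$ independent of $m$ at fixed $n$. We can use the same $p$ and $n$ for both leptons, by setting $l=p+d\,n/2$. Then

$$
\frac{N_0+d_\tau N_1}{D_\tau}-\frac{N_0+d_\mu N_1}{D_\mu}=(M_\tau^2-m_\mu^2)\,\frac{yN_0+wN_1}{D_\tau D_\mu}.
$$

This gives our main formula, $\delta R_{\tau/P}|_{\rm vSD}=-\frac{\alpha}{2\pi}J_P$, with

$$
\boxed{
\begin{aligned}
J_P=\frac{M_\tau^2-m_\mu^2}{f}\int_k\frac{1}{D_\tau D_\mu}\bigg\{&yF_V\left[2-y+\frac{yw}s\right]-yF_A\left[y+\frac{(2+y)w+2ym_P^2}{s}\right]\\
&+2y(1+y)H_1-\left[w+y(2-y)m_P^2\right]H_2\bigg\}.
\end{aligned}}\tag{3.1}
$$

Neither (2.5) nor (2.7) has been used in deriving it.

**Convergence.** At small $k$ the curly bracket is $O(k^0)$ and $D_\tau D_\mu=O(k^2)$, so there is no infrared divergence.

At large Euclidean $k$ the operator product expansion gives $F_V,F_A,H_1=O(k^{-2})$ and $H_2=O(k^{-4})$, up to logarithms. Because $n^2=0$, the angular average must contract every $n$ with an external momentum. Each such contraction costs one power of $k$, so $y$ counts as $O(1)$. The averaged integrand is $O(k^{-6})$ and the integral converges.

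The divergence of $I(m)$ is therefore independent of $m$. So is any finite term introduced by the regulator or by matching, and **no counterterm enters $R_{\tau/P}$**. Accordingly, the divergences listed in appendix A of ref. [2] for its main scenario contain no $M_\tau$. A constant remained undetermined there because the two decays were computed in different frameworks.

**Test against lattice QCD.** Replacing $(M_\tau,m_\mu)$ by $(m_\mu,m_e)$ gives the virtual SD correction to $R_{e/\mu}$, namely $\frac\alpha{2\pi}[I(m_\mu)-I(m_e)]$. Scenario (b), with no adjustment, gives:

| | $F_V$, $F_A$, $H_{1,2}$ parts of $I(m_\mu)-I(m_e)$ | this work | lattice [8] |
|---|---|---|---|
| $\pi$ | $0.173-0.081+0.425$ | $0.60\times10^{-3}$ | $0.579(25)\times10^{-3}$ |
| $K$ | $1.17-0.46+0.42$ | $1.31\times10^{-3}$ | $1.36(12)\times10^{-3}$ |

This checks the kernel, the signs and the normalizations. It is dominated by low momenta, and so complements the test in section 2.2.

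## 4 Determination of $\delta R_{\tau/P}$

### Structure-independent contributions

We take the point-like result of ref. [1], confirmed in ref. [2]. It includes real and virtual photons, and equals $1.049\%$ for the pion and $1.669\%$ for the kaon.

### Structure-dependent contributions

**Virtual photons.** $J_P$ is linear in the coefficients of (2.7): $J_P=\sum c_n\omega_n$, summed over the three form factors. The weights $\omega_n$ follow from appendix A and are listed in table 2.

| | $\omega_0$ | $\omega_1$ | $\omega_2$ | $\omega_3$ | $\omega_4$ | $\omega_5$ | (b) | (a) |
|---|---|---|---|---|---|---|---|---|
| $\pi$: $F_V$ | 0.231 | 0.108 | 0.083 | 0.134 | 0.731 | 0.477 | 1.26 | 1.40 |
| $\pi$: $F_A$ | −0.149 | −0.115 | −0.033 | −0.135 | −1.251 | −0.402 | −0.01 | −0.63 |
| $\pi$: $H_{1,2}$ | 0.134 | 0.122 | 0.032 | 0.155 | 1.478 | 0.539 | 5.84 | 6.58 |
| $K$: $F_V$ | 0.318 | 0.118 | 0.063 | 0.133 | 0.737 | 0.468 | 1.49 | 1.58 |
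| $K$: $F_A$ | −0.157 | −0.106 | −0.012 | −0.118 | −1.185 | −0.360 | 0.09 | −0.58 |
| $K$: $H_{1,2}$ | 0.144 | 0.114 | 0.020 | 0.137 | 1.394 | 0.495 | 6.30 | 6.73 |

*Table 2. Weights in GeV units, and contributions to $J_P$ in the two scenarios.*

Scenario (b) gives $J_\pi=7.09$ and $J_K=7.88$. Scenario (a) gives $7.35$ and $7.72$.

The weights of $F_A$ and $H_1$ are nearly opposite. The axial contribution therefore depends mainly on $H_1-F_A$, the combination whose diagonal values were tested in section 2.2.

**Real photons.** We use the same form factors at $s=0$, with $\Lambda_j^2\to\Lambda_j^2-i\gamma_jW^2$. The width-to-mass ratios $(\gamma_1,\gamma_2)$ are $(0.19,0.27)$ for the $\rho$ states, $(0.34,0.15)$ for $a_1$, $(0.058,0.16)$ for $K^*$ and $(0.13,0.15)$ for $K_1$. Eqs. (2.3) and (2.4) give, in percent:

| | $\delta_{\rm int}$, vector | $\delta_{\rm int}$, axial | $\delta_{\rm DE}$, vector | $\delta_{\rm DE}$, axial |
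|---|---|---|---|---|
| $\pi$ | −0.008 | −0.056 | 0.085 | 0.031 |
| $K$ | −0.012 | −0.032 | 0.142 | 0.033 |

For $2.5\le\lambda\le3.5$ the pion axial interference stays between $-0.046\%$ and $-0.066\%$. Within our approximation this resolves the sign ambiguity raised in ref. [4]. It favours the value near $-0.06\%$ of ref. [1] over the $+0.034\%$ used in ref. [2]. (For constant $F_A$, eq. (2.3) gives $-0.048\%$, twice the figure quoted for that case in ref. [4].)

Vector direct emission can be taken from data, as ${\cal B}(\tau\to V\nu){\cal B}(V\to P\gamma)/{\cal B}(\tau\to P\nu)$ with $V=\rho,K^*$. This gives $0.106(12)\%$ and $0.169(18)\%$ [16]. We adopt these values and add their difference from the model to the error.

### Uncertainties

We make the following variations and add their effects in quadrature.

1. Each normalization in table 1 is varied by 10%, and the kaon $F_A$ by 20%. For the radii this far exceeds the input errors, and is meant to cover the zero-width approximation in the loop.
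2. We take $\lambda=3.0\pm0.5$. In this item and the previous one, real and virtual terms are varied together and we quote half the range.
3. For power corrections, $c_3$ is varied by $1\ {\rm GeV}^2$ in $F_A$ and $H_1$, and by a third of this in $F_V$.
4. For $\alpha_s$ corrections and the shape of the distribution amplitude, $c_4$ and $c_5$ are varied independently by $0.1$, and by a third of this in $F_V$.
5. We include the full difference in $J_P$ between scenarios (a) and (b).
6. We assign $0.02\%$ to the line shapes in (2.3), and add the error on vector direct emission.
7. For the kaon we add the effect of half of $J_K-J_\pi$. This accounts for the $SU(3)$ breaking omitted in (2.5), in (2.6) and in the photon-channel masses.

| | 1 | 2 | 3 | 4 | 5 | 6 | 7 | total |
|---|---|---|---|---|---|---|---|---|
| $\pi$, inclusive | 4 | 7 | 2 | 2 | 3 | 3 | – | 10 |
| $\pi$, without DE | 3 | 4 | 2 | 2 | 3 | 2 | – | 7 |
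| $K$, inclusive | 6 | 9 | 2 | 2 | 2 | 4 | 5 | 13 |
| $K$, without DE | 4 | 3 | 2 | 2 | 2 | 2 | 5 | 8 |

*Table 3. Uncertainties of $\delta R_{\tau/P}$ in units of $10^{-4}$.*

### Final result

The contributions, in percent, are:

| | SI | virtual SD | interference | DE |
|---|---|---|---|---|
| $\pi$ | 1.049 | −0.824 | −0.064 | 0.137 |
| $K$ | 1.669 | −0.915 | −0.042 | 0.202 |

The kaon interference entry includes the small $K_{\mu2\gamma}$ term. For the fully photon-inclusive ratios of refs. [1,2] we obtain

$$
\boxed{\delta R_{\tau/\pi}=(0.30\pm0.10)\%,\qquad \delta R_{\tau/K}=(0.91\pm0.13)\%.}\tag{4.1}
$$

Direct emission may instead be treated as a separate channel, as is customary for $K_{e2}$. Then

$$
\delta R_{\tau/\pi}^{\rm no\,DE}=(0.16\pm0.07)\%,\qquad \delta R_{\tau/K}^{\rm no\,DE}=(0.71\pm0.08)\%. \tag{4.2}
$$

One caveat applies to (4.1). Our axial direct emission is fixed by $F_A(0,0)$ and condition 4, and is of the same order as in refs. [1,2]. The Primakoff result $\Gamma(a_1\to\pi\gamma)=640\pm246$ keV [19] would instead imply about $(0.26\pm0.10)\%$, some two standard deviations higher. This term does not enter (4.2), and a measurement of the $\pi\gamma$ mass spectrum in tau decay would determine it directly.

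## 5 Applications

To isolate the effect of (4.1), we keep all the other inputs of ref. [2].

### 5.1 Radiative corrections to the individual tau decays

Write $\Gamma=\Gamma^{(0)}S_{\rm EW}(1+\delta)$ for each decay, so that $\delta_{\tau P}=\delta_{P\mu}+\delta R_{\tau/P}$. The universal constant is needed only in $\delta_{P\mu}$, where it has been estimated by matching [7,20]. The values underlying ref. [2] are $\delta_{\pi\mu}=-(0.42\pm0.12)\%$ and $\delta_{K\mu}=-(1.12\pm0.12)\%$. Hence

$$
\delta_{\tau\pi}=-(0.12\pm0.16)\%,\qquad\delta_{\tau K}=-(0.21\pm0.18)\%. \tag{5.1}
$$

The previous values were $-(0.24\pm0.56)\%$ and $-(0.15\pm0.57)\%$.

### 5.2 Lepton universality test

Eqs. (1.1) and (4.1) give

$$
\left|\frac{g_\tau}{g_\mu}\right|_\pi=0.9958\pm0.0005_{\rm th}\pm0.0025_{\rm exp},\qquad
\left|\frac{g_\tau}{g_\mu}\right|_K=0.9860\pm0.0006_{\rm th}\pm0.0072_{\rm exp}.
$$

These lie $1.6\sigma$ and $1.9\sigma$ below unity. The theory errors were previously $0.0028$ in both channels.

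If the measured rates exclude direct emission, (4.2) applies and the central values become $0.9965$ and $0.9870$. This shift is now larger than the theory error, so future measurements should specify their treatment of hard photons.

### 5.3 CKM unitarity test

Using (5.1), with the two errors taken as uncorrelated, we find

$$
|V_{us}/V_{ud}|=0.2290\pm0.0005_{\rm th}\pm0.0017_{\rm exp},\qquad |V_{us}|=0.2221\pm0.0005_{\rm th}\pm0.0016_{\rm exp}.
$$

The theory errors, formerly $0.0010$ and $0.0008$, now come mainly from the decay constants. The central values barely move, so the structure-dependent corrections do not explain their deficit with respect to unitarity.

## 6 Conclusions

The structure-dependent virtual correction to $R_{\tau/P}$ is the convergent integral (3.1), which contains no cutoff and no unknown local term. We evaluated it with form factors that also reproduce the $\rho$ decay constant, the pion mass difference to 10%, and the lattice corrections to $R_{e/\mu}$.

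The errors in (4.1) are four to six times smaller than those in current use, and also smaller than the disputed errors of ref. [1]. The universality tests with one-meson tau decays are now limited by experiment. Since (3.1) is model independent, dispersive or lattice form factors can replace (2.7) as they become available.

## A One-loop functions

Write $\mathsf P=1/(M^2-s)$, $\mathsf R=1/(\Lambda^2-W^2)$ and $B=\Lambda^2-m_P^2$. Define

$$
\Delta_\ell=(1-y)M^2+y^2m^2,\qquad \Delta_\Lambda=(1-y)M^2+y\Lambda^2-y(1-y)m_P^2,
$$

$$
\beta_M[g]=\int_0^1\!dy\,g\ln\Delta_\ell,\qquad T_{M\Lambda}[g]=\int_0^1\!dy\,g\,y\,\frac{\ln(\Delta_\Lambda/\Delta_\ell)}{\Delta_\Lambda-\Delta_\ell},\qquad e_\Lambda=\frac{m^2\ln(m^2/\Lambda^2)}{m^2-\Lambda^2}.
$$

Give the lepton and weak-channel denominators Feynman parameters $a$ and $b$, and shift $k\to k+al+bp$. Since $n^2=0$, a polynomial $g(n\cdot k)$ becomes $g(y)$ with $y=a+b$. The combined squared mass is $\Delta_\ell+b(B-yd)$, which is linear in $b$ and equals $\Delta_\Lambda$ at $b=y$. Therefore

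$$
\int_k\frac{g\,\mathsf{PR}}{D}=-T_{M\Lambda}[g],\qquad\int_k\frac{g\,\mathsf P}{D}\doteq\beta_M[g],\qquad\int_k\frac{g\,\mathsf R}{D}\doteq g(1)\,e_\Lambda ,
$$

where $\doteq$ means equality up to terms independent of $m$.

We apply these to (2.9), using

$$
\frac{\mathsf P}{s}=\frac1{M^2}\left(\frac1s+\mathsf P\right),\qquad w\mathsf R=B\mathsf R-1,\qquad T_{M\Lambda}[B-yd]\doteq-\beta_M[1],
$$

and eliminating $H_2$ with (2.5). Abbreviate

$$
Y_M=B\,T_{M\Lambda}[y]+\beta_M[y],\quad Z_M=Y_M+2m^2T_{M\Lambda}[y],\quad \Pi_M=T_{Mm_P}[(1-y)m^2+m_P^2].
$$

Let $I_V[X]$, $I_A[X]$ and $I_H[X]$ be the value of (2.9) when $F_V/f$, $F_A/f$ or $H_1/f$ equals $X$. Then

$$
\begin{aligned}
I_V[\mathsf{PR}]&\doteq-T_{M\Lambda}[2-y]+(Y_0-Y_M)/M^2,\\
I_A[\mathsf{PR}]&\doteq T_{M\Lambda}[y]-(Z_0-Z_M)/M^2,\\
I_H[\mathsf{PR}]&\doteq-\left\{\Pi_M+T_{M\Lambda}[(1+2y)\Lambda^2-(1-y)m^2]\right\}/\Lambda^2,\\
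I_V[\mathsf P]&\doteq\beta_M[2-y]+(\beta_M-\beta_0)[y^2d]/M^2,\\
I_A[\mathsf P]&\doteq-\beta_M[y]-(\beta_M-\beta_0)[y^2d+2ym^2]/M^2,\\
I_H[\mathsf P]&\doteq\beta_M[1+2y]-\Pi_M,\\
I_V[\mathsf R]&\doteq e_\Lambda+Y_0,\qquad I_A[\mathsf R]\doteq-e_\Lambda-Z_0,\qquad I_H[\mathsf R]\doteq3e_\Lambda+m_P^2\,e_{m_P}/\Lambda^2 .
\end{aligned}
$$

Table 4 gives the differences between the two leptons. The integrals were evaluated by hand, using closed forms, series and four-point Gaussian quadrature. For (2.3) and (2.4) we used the trapezoidal rule, treating narrow poles analytically.

| | $\mathsf P_1\mathsf R_1$ | $\mathsf P_1\mathsf R_2$ | $\mathsf P_2\mathsf R_1$ | $\mathsf P_2\mathsf R_2$ | $\mathsf P_1$ | $\mathsf P_2$ | $\mathsf R_1$ | $\mathsf R_2$ |
|---|---|---|---|---|---|---|---|---|
| $\pi$: $I_V$ | 1.611 | 0.674 | 0.713 | 0.331 | 2.281 | 1.345 | 2.848 | 1.664 |
| $\pi$: $-I_A$ | 1.397 | 0.863 | 0.714 | 0.463 | 3.047 | 1.897 | 3.816 | 2.851 |
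| $\pi$: $I_H$ | 1.349 | 0.844 | 0.729 | 0.480 | 3.172 | 2.112 | 4.188 | 3.181 |
| $K$: $I_V$ | 1.874 | 0.906 | 0.789 | 0.417 | 2.634 | 1.476 | 3.002 | 1.907 |
| $K$: $-I_A$ | 1.475 | 0.943 | 0.725 | 0.485 | 3.400 | 2.028 | 3.764 | 2.869 |
| $K$: $I_H$ | 1.448 | 0.941 | 0.749 | 0.509 | 3.607 | 2.282 | 4.182 | 3.228 |

*Table 4. $I(M_\tau)-I(m_\mu)$ for the elementary pole terms.*

Table 2 follows from the partial fractions

$$
\frac{(Q_1^2)^j}{(M_1^2+Q_1^2)(M_2^2+Q_1^2)}=\delta_{j2}+\frac{(-M_1^2)^j\,\mathsf P_1-(-M_2^2)^j\,\mathsf P_2}{M_2^2-M_1^2},\qquad j=0,1,2,
$$

and their analogues in the weak channel.

## B Comparison with refs. [1,2]

For ref. [1] we combine the three cutoff-dependent terms listed in appendix B of ref. [2]. They are $-0.21\%$ from cutting off the point-like loops, $-0.49\%$ from hadronic structure and $-0.25\%$ from short distances.

| $\delta R_{\tau/\pi}$ in % | ref. [1] | ref. [2] | this work |
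|---|---|---|---|
| SI | 1.05 | 1.05 | 1.05 |
| real SD | 0.05 | 0.15 | 0.07 |
| virtual SD | −0.95 | $-1.02\pm0.57$ | $-0.82\pm0.07$ |
| total | $0.16\pm0.14$ | $0.18\pm0.57$ | $0.30\pm0.10$ |

The three totals are compatible. Most of the shift in the central value comes from the virtual correction.

## References

[1] R. Decker and M. Finkemeier, Nucl. Phys. B 438 (1995) 17.

[2] M. A. Arroyo-Ureña, G. Hernández-Tomé, G. López-Castro, P. Roig and I. Rosell, JHEP 02 (2022) 173, arXiv:2112.01859; see also Phys. Rev. D 104 (2021) L091502.

[3] S. Banerjee et al. (HFLAV), arXiv:2411.18639.

[4] M. Finkemeier, arXiv:2607.04435.

[5] V. Cirigliano, M. Hoferichter and N. Valori, arXiv:2602.11253.

[6] W. J. Marciano and A. Sirlin, Phys. Rev. Lett. 71 (1993) 3629.

[7] V. Cirigliano and I. Rosell, JHEP 10 (2007) 005.

[8] P. Boyle, N. H. Christ, X. Feng, T. Izubuchi, L. Jin, C. T. Sachrajda and X.-Y. Tuo, arXiv:2607.22358, table I (Coulomb gauge, errors combined in quadrature).

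[9] J. Bijnens, G. Ecker and J. Gasser, Nucl. Phys. B 396 (1993) 81; N. Carrasco et al., Phys. Rev. D 91 (2015) 074506.

[10] R. Decker and M. Finkemeier, Phys. Rev. D 48 (1993) 4203 and 50 (1994) 7079; Z.-H. Guo and P. Roig, Phys. Rev. D 82 (2010) 113016.

[11] V. A. Novikov et al., Nucl. Phys. B 237 (1984) 525.

[12] J. Bijnens and A. Khodjamirian, Eur. Phys. J. C 26 (2002) 67, hep-ph/0206252.

[13] B. Moussallam, Nucl. Phys. B 504 (1997) 381; M. Knecht and A. Nyffeler, Eur. Phys. J. C 21 (2001) 659.

[14] G. P. Lepage and S. J. Brodsky, Phys. Rev. D 22 (1980) 2157.

[15] A. Desiderio et al., Phys. Rev. D 103 (2021) 014502.

[16] S. Navas et al. (Particle Data Group), Phys. Rev. D 110 (2024) 030001.

[17] D. Stamen et al., Eur. Phys. J. C 82 (2022) 432.

[18] T. Das, V. S. Mathur and S. Okubo, Phys. Rev. Lett. 19 (1967) 859; T. Das et al., Phys. Rev. Lett. 18 (1967) 759.

[19] M. Zielinski et al., Phys. Rev. Lett. 52 (1984) 1195.

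[20] S. Descotes-Genon and B. Moussallam, Eur. Phys. J. C 42 (2005) 403.
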